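\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title{The Approximate Core under Packing Constraints\\ of Arbitrary Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the core for indivisible public goods under $K$ packing constraints of capacity $b$. Fain, Munagala, and Shah showed that if $b=\omega(\delta^{-2}\log K)$, the core can be approximated with a multiplicative loss of $1+\delta$ and an additive error logarithmic in the width. We remove the assumption on $b$ and bound the optimal additive error from both sides. For every fixed $\delta>0$ it is of order $1+Ke^{-(I(\delta)+o(1))b}$, where $I(\delta)=\ln(1+\delta)-\delta/(1+\delta)$, and this is attained in randomized polynomial time. Thus $b=\ln K/I(\delta)$ is the sharp threshold for bounded error.

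For small $\delta$ there is a second threshold, governed by discrepancy. When $\delta\le b^{-1/2}$, the optimal error is $\Theta(K/(1+\delta b))$ once $K$ exceeds $(1+\delta b)^2$ by a logarithmic factor, yet it is bounded as soon as $b\ge C_\eps(\sqrt K/\delta)^{1+\eps}$. Our upper bounds rest on a nonconcave variant of the Nash welfare whose maximizers have few fractional coordinates, however many agents there are.
\end{abstract}

\section{Introduction}

Suppose a city selects public projects subject to many budgets at once, say one for each district, year, and type of labor. It would like every group of residents to be served in proportion to its size. If projects could be funded in part, maximizing the Nash welfare would achieve this. Since they cannot, the guarantee must be relaxed, either by a percentage or by the value of a few projects. How are the two relaxations related, and how do they depend on the number and size of the budgets? The known answer~\cite{FMS} requires every budget to be large. We consider budgets of all sizes.

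\subsection{Public Goods Model}
We use the model of~\cite{FMS}. There are agents $N=[n]$ and elements $[m]$. Agent $i$ values element $j$ at $u_{ij}\in[0,1]$, and $u_i(x)=\sum_j u_{ij}x_j$ for $x\in[0,1]^m$. Sets are identified with their indicator vectors. The normalization $\max_j u_{ij}=1$ of~\cite{FMS} holds in our lower bounds and is not needed for our upper bounds.

The constraints are given by a matrix $A\in[0,1]^{K\times m}$ whose rows have capacities at least $b\ge1$. After scaling rows down, we may assume that each capacity equals $b$. Write
\[
P(y)=\{x\in[0,1]^m: Ax\le y\},
\]
where a scalar $y$ stands for the constant vector. An \emph{outcome} is an integral point of $P(b)$.

\begin{definition}[\cite{FMS}]
An outcome $\bc$ is a \textbf{$(\delta,\alpha)$-core outcome} if no coalition $S\subseteq N$ has an outcome $h$ with $\frac{|S|}{n}u_i(h)\ge(1+\delta)u_i(\bc)+\alpha$ for all $i\in S$, strictly for some $i\in S$.
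\end{definition}

Let $\alpha^*=\alpha^*(K,b,\delta)$ be the infimum of those $\alpha$ for which every instance with at most $K$ constraints and capacities at least $b$ has a $(\delta,\alpha)$-core outcome. The numbers of agents and elements are unrestricted. Clearly $\alpha^*$ is nonincreasing in $\delta$.

We always have $\alpha^*\ge1$. Indeed, for an integer $k\ge b$, take one constraint with all entries $b/k$, and $k+1$ agents with unit utility for disjoint sets of $k$ elements. Some agent receives nothing, and she blocks if $\alpha<k/(k+1)$.

\subsection{Prior Work: Packing Constraints}
Fain, Munagala, and Shah~\cite[Theorem 3]{FMS} consider constant $\delta\in(0,1)$ and $b=\omega(\delta^{-2}\log K)$. They compute a $(\delta,\alpha)$-core outcome with
\[
\alpha=O\left(\frac1{\delta^4}\log\frac{\min(V_{\max},n,\rho)\log^*V_{\max}}{\delta}\right),
\]
where $V_{\max}$ is the largest attainable utility and $\rho=\max_k\sum_j a_{kj}/b$ is the width. This grows with the instance, so it does not bound $\alpha^*$. They ask whether constant error is possible. They also give an example with $b=1$ that needs error $\Omega(\sqrt K)$.

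\subsection{Our Results}
Our first result (Section~\ref{sec:fixed}) treats constant $\delta$, with no assumption on the capacity. Let
\[
I(\delta)=\ln(1+\delta)-\frac{\delta}{1+\delta}.
\]

\begin{theorem}\label{thm:fixed}
For every $\delta>0$ and $\eps\in(0,1)$ there are $c,C>0$ such that for all $K\ge1$ and $b\ge1$,
\[
c\left(1+Ke^{-(1+\eps)I(\delta)b}\right)\le\alpha^*(K,b,\delta)\le C\left(1+Ke^{-(1-\eps)I(\delta)b}\right).
\]
An outcome attaining the upper bound can be found in randomized polynomial time.
\end{theorem}

In particular, let $b=a\ln K$ with $a>0$ fixed. The optimal error is $\Theta(1)$ if $a>1/I(\delta)$, and $K^{1-aI(\delta)+o(1)}$ if $a<1/I(\delta)$.

Next (Section~\ref{sec:small}) we let $\delta$ vary, all the way down to zero.

\begin{theorem}\label{thm:small}
There are absolute constants $c,C>0$ such that the following hold for all $K,b\ge1$ and $\delta\in[0,1]$, where $D=1+\delta b$.
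\begin{enumerate}
\item[(a)] Let $r=Ke^{-c\delta^2b}$. Then $\alpha^*\le C(1+r)$, and if $\delta>0$ then $\alpha^*\le C\big(1+r/D+\sqrt{r\ln(2/\delta)}\big)$.
\item[(b)] Let $r'=Ke^{-C\delta^2b}$. If $r'\ge CD^2$, then $\alpha^*\ge c\,r'/D$.
\end{enumerate}
\end{theorem}

Part (b) stops at $K\approx D^2$, where the error is still of order at least $\sqrt K$. Our last and most technical result (Section~\ref{sec:few}) shows that the error collapses just beyond this point.

\begin{theorem}\label{thm:few}
There is an absolute constant $C$ such that for all $K\ge 1$, $\delta\in(0,1]$, and integers $L\ge1$,
\[
\delta b\ge CL\,(K/\delta)^{1/L}\sqrt{K\ln 2K}\qquad\Longrightarrow\qquad \alpha^*(K,b,\delta)\le CL^2 .
\]
\end{theorem}

Taking $L=\lceil4/\eps\rceil$ for $\eps\in(0,1)$, capacity $C_\eps(\sqrt K/\delta)^{1+\eps}$ gives error $O(1/\eps^2)$. Taking $L=\lceil\ln(2K/\delta)\rceil$, capacity $\sqrt K/\delta$ times a polylogarithmic factor gives polylogarithmic error. For polynomially related parameters, Theorems~\ref{thm:small} and~\ref{thm:few} determine $\alpha^*$ up to a constant factor, except on one critical segment.

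\begin{corollary}
Fix $s\ge0$ and $t>0$. Let $\delta=b^{-s}$, $K=\lceil b^t\rceil$, and $b\to\infty$. Then
\[
\alpha^*=\begin{cases}\Theta(1)&\text{if } s<1/2 \text{ or } t<2-2s,\\[2pt]
\Theta\big(K/(1+\delta b)\big)&\text{if } s\ge1/2\text{ and } t>2-2s.\end{cases}
\]
\end{corollary}

\subsection{Related Work}
\paragraph{Core for Public Goods.}
Most work after~\cite{FMS} scales the endowment of a coalition rather than its utility. For one budget, Munagala, Shen, Wang, and Wang~\cite{MSWW} approximate that core by continuous local search on a Nash welfare of multilinear extensions. Becker, Greger, and Peters~\cite{BGP} prove that it is nonempty in approval elections, and Skowron~\cite{Sk} obtains additive error one for additive utilities. Mavrov, Munagala, and Shen~\cite{MMS} allow further constraints and approximate a restrained core within a factor $e$. These results concern different notions. We know of no published improvement of the packing theorem of~\cite{FMS}.

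\paragraph{Rounding and Discrepancy.}
From~\cite{FMS} we take the smoothing of the Nash welfare, the certificate~\eqref{eq:cert} below, and the idea of rounding so that only few agents are unlucky. Exponential penalties for packing are classical~\cite{PST}, as is rounding followed by alteration~\cite{Sri}. Forcing integrality through convex directions is the idea of pipage rounding~\cite{AS}. Section~\ref{sec:small} uses partial coloring~\cite{Sp,Ro}. Manurangsi and Suksompong~\cite{MS} applied discrepancy to fair division among groups, and Shekhovtsov et al.~\cite{SSCK} exploit one-sided constraints in that setting. There the discrepancy comes from the agents, while here it comes from the constraints.

\section{Prelude: Penalized Nash Welfare}\label{sec:prelude}

All our upper bounds produce an outcome $\bc$ and a number $\beta>0$ with
\begin{equation}\label{eq:cert}
\sum_{i\in N}\frac{u_i(h)}{u_i(\bc)+\beta}\le(1+\delta)n\qquad\text{for all }h\in P(b).
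\end{equation}
Such a $\bc$ is a $(\delta,(1+\delta)\beta)$-core outcome, because each member of a blocking coalition $S$ would contribute at least $(1+\delta)n/|S|$ to the sum, and one would contribute more. We delete elements that no agent values.

\subsection{The Objective}
Given weights $w_i>0$ and offsets $B_i\ge25$, define on $[0,1]^m$
\[
s_i(x)=B_i+u_i(x),\qquad v_i(x)=\sum_j u_{ij}x_j(1-x_j),\qquad Q_i=s_i^2-8v_i,
\]
\[
F=\sum_i w_i\ln s_i,\qquad G=\frac12\sum_i w_i\ln Q_i,\qquad \Psi=\sum_i\frac{w_iv_i}{s_i^2}.
\]
Thus $F$ is a smooth Nash welfare, $G$ agrees with $F$ at integral points, and $\Psi$ measures fractionality. Since $0\le v_i\le u_i(x)\le s_i$, we have $s_i(s_i-8)\le Q_i\le s_i^2$. Since $8v_i/s_i^2\le1/2$, we also have
\begin{equation}\label{eq:FG}
F-8\Psi\le G\le F .
\end{equation}
The gradient of $G$ is
\begin{equation}\label{eq:grad}
\partial_jG=\sum_i\frac{w_ig_{ij}}{Q_i},\qquad\text{where } g_{ij}=u_{ij}(s_i-4+8x_j).
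\end{equation}
Its second derivative in direction $d$ is
\[
\sum_i w_i\left(\frac{(u_i\cdot d)^2+8\sum_ju_{ij}d_j^2}{Q_i}-\frac{2(g_i\cdot d)^2}{Q_i^2}\right).
\]
Put $\Lambda_{jj}=4\sum_iw_iu_{ij}/Q_i$ and $M=2\sum_iw_ig_ig_i^{\top}/Q_i^2$. For $s\ge25$ we have $(s+4)^2\le2s(s-8)$, so $g_{ij}^2\le2u_{ij}Q_i$. Hence $H=G$ has the following property at every point of the cube:
\begin{equation}\label{eq:hess}
\nabla^2H\succeq2\Lambda-M,\quad\text{with $\Lambda$ positive diagonal, $M\succeq0$, and $M_{jj}\le\Lambda_{jj}$ for all $j$.}
\end{equation}

\begin{lemma}\label{lem:trace}
Let $H$ satisfy~\eqref{eq:hess}, and let $x\in P(y)$ have $K'$ tight rows. If $x$ has more than $2K'$ fractional coordinates, then some $d$ supported on them and orthogonal to the tight rows has $d^\top\nabla^2H(x)d>0$. In particular, if $x$ maximizes $H$ on $P(y)$, it has at most $2K'$ fractional coordinates.
\end{lemma}
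\begin{proof}
Restrict to the $q>2K'$ fractional coordinates, and rescale them so that $\Lambda$ is the identity. Then $M$ has trace at most $q$. The admissible directions form a subspace of dimension greater than $q/2$. So some vector $d$ in an orthonormal basis of this subspace has $d^\top Md<2$, as required. Small moves along $\pm d$ stay in $P(y)$, so $x$ is not a maximizer.
\end{proof}

\subsection{Fair Points with Few Fractional Coordinates}
We now add a barrier that keeps most rows from becoming tight. For $\gamma\ge0$ let
\[
\kappa(\gamma)=\tfrac1{12}\ln(1+\gamma)\big(1-(1+\gamma)^{-1/2}\big).
\]
Note that $\kappa(\gamma)\to\infty$ as $\gamma\to\infty$. Bounding both concave factors by their chords gives $\kappa(\gamma)\ge\gamma^2/60$ on $[0,1]$.

\begin{lemma}\label{lem:sparse}
For every real $b>0$ and $\gamma\ge0$, there is $x\in P(b)$ with at most $6Ke^{-\kappa(\gamma)b}$ fractional coordinates such that $\sum_i u_i(h)/(u_i(x)+30)\le(1+2\gamma)n$ for all $h\in P(b)$.
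\end{lemma}
\begin{proof}
Take $w_i=1$ and $B_i=25$. We have $(s_i-4)/s_i^2\ge1/(s_i+5)$ and $u_i(x)(s_i+4)\le s_i^2-8u_i(x)\le Q_i$. So by~\eqref{eq:grad}, at any $x$ the vector $p=\nabla G(x)$ satisfies
\begin{equation}\label{eq:price}
p\cdot h\ge\sum_i\frac{u_i(h)}{u_i(x)+30}\quad(h\ge0),\qquad\qquad p\cdot x\le n .
\end{equation}
If $\gamma=0$, let $x$ maximize $G$ on $P(b)$. Then $p\cdot h\le p\cdot x$ on $P(b)$, and Lemma~\ref{lem:trace} finishes the proof.

For $\gamma>0$, put $\eta=\frac1{12}\ln(1+\gamma)$ and $\theta=e^{2\eta}$, so that $\theta^6=1+\gamma$. Define
\[
\psi_{kj}(t)=\tfrac12\ln\big(1+(e^{2\eta a_{kj}}-1)t\big),\qquad
\Phi_k(x)=\tau\exp\Big(\sum_j\psi_{kj}(x_j)\Big),\qquad
\tau=\frac{\gamma n\,e^{-\eta b/\theta^3}}{K\theta^4}.
\]
On $[0,1]$ we have
\[
\psi_{kj}''=-2(\psi_{kj}')^2,\qquad \eta a_{kj}/\theta\le\psi_{kj}'\le\eta\theta a_{kj},\qquad \eta a_{kj}t\le\psi_{kj}(t)\le\eta\theta a_{kj}t,
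\]
where the lower bound on $\psi_{kj}$ follows from concavity and $\psi_{kj}(1)=\eta a_{kj}$. With $f_j=\psi_{kj}'(x_j)$, the first identity gives $-\nabla^2\Phi_k=\Phi_k\,(2\diag(f_j^2)-ff^\top)$. Hence $H=G-\sum_k\Phi_k$ satisfies~\eqref{eq:hess}.

Let $x$ maximize $H$ on $P(b)$, and write $\ell_k=(Ax)_k$ and $\lambda_k=\eta\Phi_k(x)$. First order optimality towards $0$ and towards $h\in P(b)$, together with $p\cdot x\le n$, gives
\begin{equation}\label{eq:foc}
\sum_k\lambda_k\ell_k/\theta\le n,\qquad\qquad p\cdot h\le n+\sum_k\lambda_k(\theta b-\ell_k/\theta).
\end{equation}
Adding $\gamma$ times the first inequality to the second yields
\[
p\cdot h\le(1+\gamma)n+\theta^5\sum_k\lambda_k(b/\theta^4-\ell_k).
\]
Now $\lambda_k\le\eta\tau e^{\eta\theta\ell_k}$, and $te^{-\eta\theta t}\le1/(\eta\theta)$ for all real $t$. So each term of the last sum is at most $\tau e^{\eta b/\theta^3}/\theta$. By the choice of $\tau$, we get $p\cdot h\le(1+2\gamma)n$, and~\eqref{eq:price} gives the fairness claim.

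A tight row has $\lambda_k\ge\eta\tau e^{\eta b}$. Write $\kappa=\kappa(\gamma)=\eta(1-\theta^{-3})$ and note that $\kappa\le\eta\gamma/(1+\gamma)$. By~\eqref{eq:foc}, the number of tight rows is at most
\[
\frac{n\theta}{\eta\tau be^{\eta b}}=\frac{K\theta^5e^{-\kappa b}}{\gamma\eta b}\le\frac{Ke^{-\kappa b}}{\kappa b}.
\]
It is also at most $K$, and hence at most $3Ke^{-\kappa b}$. Now apply Lemma~\ref{lem:trace}.
\end{proof}

We will use the following consequence to compensate a few agents from a small reserve of capacity.

\begin{lemma}\label{lem:reserve}
Let $N'\subseteq N$, $0<b'\le b$, and $\gamma\ge0$. There is an integral $\bc'\in P(b')$ with
\[
\sum_{i\in N'}\frac{u_i(h)}{u_i(\bc')+30+6Ke^{-\kappa(\gamma)b'}}\le(1+2\gamma)\frac b{b'}|N'|\qquad\text{for all }h\in P(b).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sparse} to $N'$ and $b'$, round down, and note that $(b'/b)h\in P(b')$.
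\end{proof}

With $N'=N$, $b'=b$, and $\gamma=\delta/2$, we already obtain
\begin{equation}\label{eq:basic}
\alpha^*(K,b,\delta)\le60+12Ke^{-\delta^2b/240}\qquad(0\le\delta\le1).
\end{equation}
This is the first bound of Theorem~\ref{thm:small}(a). It is an absolute constant in the range treated in~\cite{FMS}.

\section{Constant Multiplicative Loss}\label{sec:fixed}
We now prove Theorem~\ref{thm:fixed}. In this section, constants may depend on $\delta$ and $\eps$.

\subsection{Algorithm}
Choose $0<\delta_0<\delta_1<\delta_2<\delta$ and define $\xi$ by $1-\xi=(1+\delta_0)/(1+\delta_1)$. We take $\delta_0$ so close to $\delta$ that $(1-\xi)I(\delta_0)\ge(1-\eps/2)I(\delta)$. Choose $\gamma_0,\gamma_1>0$ with
\[
\zeta:=1+\delta-(1+\delta_2)(1+2\gamma_0)>0,\qquad \xi\kappa(\gamma_1)\ge I(\delta).
\]
Put $b_1=(1-\xi)b$, and let $\beta_0$ be a large constant fixed below.
\begin{enumerate}
\item Take $x$ from Lemma~\ref{lem:sparse} with $\gamma=\gamma_0$. Put each element $j$ in a set $z$ independently with probability $x_j/(1+\delta_1)$.
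\item For each row $k$, find the least integer $t\ge0$ such that the elements of $z$ with $a_{kj}\le2^{-t}$ have load at most $b_1$ in that row. Mark the elements of $z$ with $a_{kj}>2^{-t}$.
\item Call agent $i$ \emph{unlucky} if $u_i(z)+\beta_0<u_i(x)/(1+\delta_2)$. Take $\bc'$ from Lemma~\ref{lem:reserve} for the unlucky agents, with $b'=\xi b$ and $\gamma=\gamma_1$.
\item Output the union $\bc$ of $\bc'$ and the unmarked elements of $z$.
\end{enumerate}
The output has load at most $b_1+\xi b=b$ in every row, so it is feasible.

\subsection{Analysis}
We first count the marks. Fix a row $k$. Let $X$ be the load of $z$, and let $X_t$ be the part due to entries at most $2^{-t}$. Then $\E X\le b_1/(1+\delta_0)$. Put $\lambda=2^t\ln(1+\delta_0)$. For $0\le a\le2^{-t}$, convexity gives $e^{\lambda a}-1\le2^t\delta_0a\le\delta_0$. By independence,
\[
\E e^{\lambda X_t}\le e^{2^t\delta_0\E X},\qquad \E[z_je^{\lambda X_t}]\le(1+\delta_0)\,\E z_j\cdot\E e^{\lambda X_t}\quad\text{for every }j.
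\]
Therefore
\[
\E\big[X\cdot\mathbf 1\{X_t>b_1\}\big]\le e^{-\lambda b_1}\E[Xe^{\lambda X_t}]\le b_1e^{-2^tI(\delta_0)b_1}.
\]
If Step 2 stops at $0$, the row marks nothing. If it stops at $t+1$, then $X_t>b_1$ and the row marks at most $2^{t+1}X$ elements. So the expected number of marked elements is at most
\[
K\sum_{t\ge0}2^{t+1}b_1e^{-2^tI(\delta_0)b_1}=O\big(Kbe^{-I(\delta_0)b_1}\big)=O\big(Ke^{-(1-\eps)I(\delta)b}\big).
\]

An unlucky agent has $\E u_i(z)>\beta_0$ and $u_i(z)<\frac{1+\delta_1}{1+\delta_2}\E u_i(z)$. By the Chernoff bound, this has probability $e^{-\Omega(\beta_0)}$. Fix $\beta_0$ so that the probability is at most $\xi\zeta/(3(1+2\gamma_1))$. By Markov's inequality, with probability at least $1/3$ there are $R=O(Ke^{-(1-\eps)I(\delta)b})$ marked elements and at most $\xi\zeta n/(1+2\gamma_1)$ unlucky agents. Both conditions can be checked, and we repeat until they hold.

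Let $\beta=R+\beta_0+30+6Ke^{-I(\delta)b}$. An agent who is not unlucky has $u_i(\bc)+\beta\ge(u_i(x)+30)/(1+\delta_2)$. These agents thus contribute at most $(1+\delta_2)(1+2\gamma_0)n$ to the sum in~\eqref{eq:cert}. By Lemma~\ref{lem:reserve}, the unlucky agents contribute at most $\zeta n$. So~\eqref{eq:cert} holds, which proves the upper bound. The running time is treated in Appendix~\ref{app:time}.

\paragraph{Lower Bound.}
We choose constants $n\ge2$ and $\xi\in(0,1/2)$ anew. Put $f=\lfloor b\rfloor$ and $p=\frac{1-2\xi}{n(1+\delta)}$. The agents have unit utility on disjoint sets $W_1,\dots,W_n$ of size $q$, where
\begin{equation}\label{eq:q}
q\ge n(1+\delta)f/\xi .
\end{equation}
Each of the $K$ rows is, independently, the indicator of a set formed by drawing $f$ elements without replacement from each $W_i$. Every $W_i$ is feasible. So singleton coalitions force any $(\delta,\xi q/n)$-core outcome to contain at least a $\frac{1-\xi}{n(1+\delta)}$ fraction of each $W_i$.

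Fix a set $\bc$ with this property. By~\eqref{eq:q}, each of the $nf$ draws for a row lands in $\bc$ with conditional probability at least $p$. Hence $\bc$ violates the row with probability at least
\[
\Pr[\mathrm{Bin}(nf,p)=f+1]\ge\frac{((n-1)fp)^{f+1}}{(f+1)!}(1-p)^{nf}\ge\frac{(n-1)p}{2e\sqrt f}\Big(e(n-1)p(1-p)^n\Big)^f=:\pi,
\]
where we used $f!\le e\sqrt f(f/e)^f$. As $\xi\to0$ and $n\to\infty$, the base of the last power tends to $e^{-I(\delta)}$. We can therefore fix $\xi$ and $n$ so that $\pi=\Omega(be^{-(1+\eps)I(\delta)b})$ for all $b\ge1$.

Let $Y=Ke^{-(1+\eps)I(\delta)b}$. Since $\alpha^*\ge1$, we may assume that $Y$ exceeds a large constant. Then $q=\lfloor\pi K/n\rfloor=\Omega(bY)$ satisfies~\eqref{eq:q}. As $2^{nq}(1-\pi)^K<1$, some choice of rows makes every such $\bc$ infeasible. Thus $\alpha^*\ge\xi q/n=\Omega(Y)$, which completes the proof of Theorem~\ref{thm:fixed}.

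\section{Small Multiplicative Loss}\label{sec:small}
We now prove Theorem~\ref{thm:small}. In this section and the next, all constants are absolute.

\subsection{Rounding}
We use two facts about the standard Gaussian measure on $\mathbb R^q$; both are stated in~\cite{Ro}.
\begin{itemize}
\item (\v Sid\'ak, Khatri) The intersection of a symmetric convex set with a symmetric strip has measure at least the product of their measures.
\item (Rothvoss) If $q$ is at least an absolute constant $q_0$, every closed symmetric convex set of measure at least $e^{-q/500}$ contains a point of $[-1,1]^q$ with at least $q/9000$ coordinates equal to $\pm1$. We take $q_0\ge700$.
\end{itemize}
Before each partial coloring we shrink the fractional coordinates slightly. This creates the most room in the rows where the coloring can do the most damage.

\begin{lemma}\label{lem:color}
Let $x\in[0,1]^m$ have at most $r$ fractional coordinates, where $r>0$. Let $\Delta>0$ and $\eps\in(0,1/2]$. There is an integral $z$ with $Az\le Ax+\Delta$ such that all but $\eps n$ agents have
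\[
u_i(x)-u_i(z)\le O\Big(1+\frac r\Delta\ln\Big(2+\frac Kr\Big)+\sqrt{r\ln(1/\eps)}\Big).
\]
\end{lemma}
\begin{proof}
Let $\omega=1-1/18000$. We proceed in rounds $t=0,1,\dots$, maintaining that the set $J$ of fractional coordinates has size $q\le\omega^tr$. If $q<q_0$, round down and stop. Otherwise put
\[
\Delta_t=(1-\sqrt\omega)\,\omega^{t/2}\Delta,\qquad \lambda=C_1\ln(2+K/q),\qquad\theta=\lambda/\Delta_t,
\]
where $C_1$ is a constant large enough that $e^{-\lambda/2}\le\min\{1/2,\,q/(2000K)\}$. If $\theta\ge1$, again round down and stop; each agent loses at most $q\le\theta q$.

Suppose $\theta<1$. For $j\in J$ let $d_j=\min(x_j,1-x_j)$, $x'_j=x_j-\theta d_j$, and $d_j'=\min(x_j',1-x_j')$. Then $d'_j\le\min(2d_j,1/2)$. Put $\ell_k=\sum_{j\in J}a_{kj}d_j$. Consider the set of $y\in\mathbb R^J$ with
\[
\Big|\sum_{j\in J}a_{kj}d_j'y_j\Big|\le\sqrt{\lambda\ell_k}\quad(k\in[K]),\qquad\quad
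\sum_{i\in N}\exp\Big(\frac1q\Big(\sum_{j\in J}u_{ij}d_j'y_j\Big)^2\Big)\le3n.
\]
For Gaussian $y$, the linear form of row $k$ has variance at most $\ell_k$, so its strip has measure at least $1-e^{-\lambda/2}\ge e^{-q/(1000K)}$. The form of each agent has variance at most $q/4$, so each exponential has mean at most $\sqrt2$. The last condition thus defines a symmetric convex set of measure at least $1/2$. The whole set has measure at least $\frac12e^{-q/1000}\ge e^{-q/500}$.

Take $y$ from Rothvoss's theorem and replace $x_j$ by $x_j'+d_j'y_j$ for $j\in J$. For one of $y$ and $-y$, at least $q/18000$ coordinates become integral; we use that one. The load of row $k$ grows by at most $\sqrt{\lambda\ell_k}-\theta\ell_k\le\lambda/(4\theta)\le\Delta_t$. All but $2^{-t-1}\eps n$ agents lose at most
\[
\theta q+\sqrt{q\ln(3\cdot2^{t+1}/\eps)}.
\]
The $\Delta_t$ sum to $\Delta$. Since $q\ln(2+K/q)$ increases with $q$, we have $\theta q=O\big((t+1)\omega^{t/2}\frac r\Delta\ln(2+K/r)\big)$. Summing the losses over $t$ proves the lemma.
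\end{proof}

\subsection{Analysis}
We prove the second bound of Theorem~\ref{thm:small}(a). By~\eqref{eq:basic} we may assume $\delta b\ge1$. Put $\Delta=\delta b/20$. Apply Lemma~\ref{lem:sparse} with capacity $b-2\Delta$ and $\gamma=\delta/20$. This gives $x$ with at most $r_0=6Ke^{-c_0\delta^2b}$ fractional coordinates, for a constant $c_0>0$, and
\[
\sum_i\frac{u_i(h)}{u_i(x)+30}\le\frac{1+\delta/10}{1-\delta/10}\,n\le(1+\delta/2)n\qquad\text{for all }h\in P(b).
\]
Round $x$ to $z$ by Lemma~\ref{lem:color} with $\eps=\delta^2/120$. Apply Lemma~\ref{lem:reserve} to the exceptional agents, with $b'=\Delta$ and $\gamma=1$; its right side is at most $\delta n/2$. Then $\bc=z\cup\bc'$ is feasible and satisfies~\eqref{eq:cert} with
\[
\beta=O\Big(1+\frac{r_0(1+\delta^2b)}{\delta b}+\sqrt{r_0\ln(2/\delta)}+Ke^{-\kappa(1)\delta b/20}\Big).
\]
For small enough $c>0$, the second and fourth terms are $O(Ke^{-c\delta^2b}/D)$. This proves part (a).

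\paragraph{Lower Bound.}
We prove part (b). Let $c_1>0$ be a small constant. If $D>c_1b$, then $b=O(1+\delta^2b)$. In that case the claim follows from Theorem~\ref{thm:fixed}, which gives $\alpha^*(K,b,\delta)\ge\alpha^*(K,b,1)=\Omega(Ke^{-b})$. So assume $D\le c_1b$.

Put $\sigma=\min(48D^2,b/8)$, so that $\sigma\ge48D$. Let $q\ge2\sigma$ be an integer chosen below, and put $p=\sigma/q$ and $\alpha=D/p$. There are two agents, $q$ \emph{large} elements, and two families of $m_0$ \emph{filler} elements each, where $m_0\ge\max(b/p,\,2\alpha b)$. Agent 1 has unit utility for each large element, and total utility $(b-\sigma)/p$ spread evenly over the first family. Agent 2 has unit utility for each element of the second family. All other utilities are zero.

Describe a set of elements by its set $X\subseteq[q]$ of large elements and the fractions $t_1,t_2$ that it takes from the two families. Each $R\subseteq[q]$ with $|R|\le b$ defines a constraint
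\begin{equation}\label{eq:row}
|R\cap X|+(b-|R|)t_1+bt_2\le b
\end{equation}
with entries in $[0,1]$. We use $R=\emptyset$ and $K-1$ independent random sets. Each random set contains every large element independently with probability $p$, and is replaced by $\emptyset$ if it has more than $b$ elements. Either agent can feasibly take everything she values, for a utility of $V_1=b/p$ or $V_2=m_0$.

A $(\delta,\alpha)$-core outcome must give agent $i$ at least $(1-\delta)V_i/2-\alpha$. This implies
\[
p|X|+(b-\sigma)t_1\ge(b-3D)/2,\qquad bt_2\ge(b-D)/2 .
\]
The first inequality gives $t_1\ge1/4$. The second, with the row $R=\emptyset$, gives $t_1\le3/4$. Subtracting both from~\eqref{eq:row}, we find that every row satisfies
\begin{equation}\label{eq:dev}
(1-t_1)Y_1+t_1Y_2\le2D,\qquad\text{where }Y_1=|R\cap X|-p|X|,\quad Y_2=p(q-|X|)-|R\setminus X|.
\end{equation}
Say that $R$ \emph{refutes} $X$ if one of $Y_1,Y_2$ is at least $12D$ and the other is at least $-1$. In that case~\eqref{eq:dev} fails for every $t_1\in[1/4,3/4]$.

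Fix $X$, and consider a random $R$ before replacement. Up to sign, $Y_1$ and $Y_2$ are independent centered binomials, and one of the two binomials has mean $\mu\in[\sigma/2,\sigma]$. We use the reverse Chernoff bound of Klein and Young~\cite{KY}: if a binomial has success probability at most $1/2$ and mean $\mu$, and $\sqrt{3\mu}\le t\le\mu/2$, then each of its two tails at distance $t$ from $\mu$ has probability at least $e^{-9t^2/\mu}$. This applies with $t=12D$. The other variable is at least $-1$ with probability at least $1/2$, since a binomial has a median within $1$ of its mean. So $R$ refutes $X$ with probability at least
\[
\pi=\tfrac12e^{-2592D^2/\sigma}=e^{-O(1+D^2/b)}=e^{-O(1+\delta^2b)}.
\]
Since $\sigma\le b/8$, we have $\Pr[|R|>b]\le2^{-b}$. This is at most $\pi/2$ when $c_1$ is small enough, because $1\le D\le c_1b$.

Take $q=\lfloor\pi(K-1)/2\rfloor$. For large enough $C$, the hypothesis $r'\ge CD^2$ gives $q\ge96D^2\ge2\sigma$ and $q=\Omega(r')$. As $2^q(1-\pi/2)^{K-1}<1$, some choice of rows refutes every $X$. Hence $\alpha^*\ge qD/\sigma\ge q/(48D)$, which completes the proof of Theorem~\ref{thm:small}.

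\section{Few Constraints}\label{sec:few}

\subsection{Proof Idea}
We now prove Theorem~\ref{thm:few}. Randomly rounding $2K$ fractional coordinates changes the loads by about $\sqrt K$, which we can afford. It also changes the utilities by about $\sqrt K$, which we cannot. We therefore round one coordinate at a time, let the capacities follow the loads, and maximize $G$ afresh after each step.

Each step gains in expectation, while the concavity of $F$ limits the total gain to $O(\Psi)$. So the walk meets a point where $\Psi$ is much smaller. We then perturb the agents so that this point maximizes a new concave function $F$, and start again.

A \emph{state} consists of weights $w_i$, offsets $B_i\ge25$, utilities $u_{ij}\in[0,1]$, a capacity vector $y$, and a maximizer $x$ of $F$ on $P(y)$.

\subsection{One Stage}
Let $\phi(r)=r-1-\ln r\ge0$.

\begin{lemma}\label{lem:walk}
For every state and integer $T\ge1$, there are $y'$ and a maximizer $x'$ of $G$ on $P(y')$ with
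\[
\|y'-y\|_\infty\le\sqrt{2T\ln8K},\qquad \Psi(x')\le\frac{64K}T\Psi(x),\qquad
\mathcal D(x'):=\sum_iw_i\,\phi\Big(\frac{s_i(x')}{s_i(x)}\Big)\le32\Psi(x).
\]
\end{lemma}
\begin{proof}
Put $y^0=y$. Given $y^t$, let $x^t$ maximize $G$ on $P(y^t)$. By Lemma~\ref{lem:trace}, it has at most $2K$ fractional coordinates. So some $j$ has
\[
x^t_j(1-x^t_j)\sum_i\frac{w_iu_{ij}}{s_i(x^t)^2}\ge\frac{\Psi(x^t)}{2K}.
\]
Obtain $z^t$ from $x^t$ by setting coordinate $j$ to $1$ with probability $x_j^t$, and to $0$ otherwise. Put $y^{t+1}=y^t+A(z^t-x^t)$, so that $z^t\in P(y^{t+1})$.

As coordinate $j$ ranges over $[0,1]$, we have $Q_i\le(s_i(x^t)+1)^2\le2s_i(x^t)^2$. By~\eqref{eq:hess}, on this segment $\partial_j^2G\ge\Lambda_{jj}\ge2\sum_iw_iu_{ij}/s_i(x^t)^2$. The rounding is unbiased with variance $x^t_j(1-x^t_j)$, so
\[
\E G(x^{t+1})\ge\E G(z^t)\ge\E G(x^t)+\frac{\E\Psi(x^t)}{2K}.
\]
By~\eqref{eq:FG}, the walk starts at $G(x^0)\ge G(x)\ge F(x)-8\Psi(x)$.

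On the other hand, $y^t$ is a martingale, so $\E x^t\in P(y)$ and $\nabla F(x)\cdot(\E x^t-x)\le0$. The identity $F(x^t)=F(x)+\nabla F(x)\cdot(x^t-x)-\mathcal D(x^t)$ then gives $\E G(x^t)\le F(x)-\E\mathcal D(x^t)$. Combining these bounds, for every $t$ we have
\[
\E\mathcal D(x^t)+\frac1{2K}\sum_{t'<t}\E\Psi(x^{t'})\le8\Psi(x).
\]
Now draw $t$ uniformly from $\{0,\dots,T-1\}$, independently of the walk. Then $\E\Psi(x^t)\le16K\Psi(x)/T$ and $\E\mathcal D(x^t)\le8\Psi(x)$. By Markov's inequality, each of the last two claims fails for $(y^t,x^t)$ with probability at most $1/4$. Each coordinate of $y^t$ has increments in $[-1,1]$. By Azuma's inequality and a union bound, the first claim also fails with probability at most $1/4$. So some realization satisfies all three.
\end{proof}

To finish the stage, evaluate $s_i,Q_i,g_{ij}$ at $x'$ and set
\[
u'_{ij}=\frac{g_{ij}}{s_i+4},\qquad w'_i=w_i\,\frac{s_i+4}{s_i-4},\qquad B_i'=\frac{Q_i}{s_i-4}-u_i'(x').
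\]
Primes on $s_i$, $F$, and $\Psi$ refer to these new parameters. We have $s_i'(x')=Q_i/(s_i-4)$, so~\eqref{eq:grad} gives $\nabla F'(x')=\nabla G(x')$. Since $x'$ maximizes $G$ on $P(y')$ and $F'$ is concave, $x'$ also maximizes $F'$ there.

From $s_i(s_i-8)\le Q_i\le s_i^2$ and $s_i\ge25$ we get $|s_i'(x')-s_i(x')|\le5$. Also $0\le u_i(x')-u_i'(x')\le8$. Therefore
\begin{equation}\label{eq:update}
u_{ij}'\le u_{ij},\qquad w_i'u_{ij}'\ge w_iu_{ij},\qquad B_i-5\le B_i'\le B_i+13,\qquad\Psi'(x')\le3\Psi(x').
\end{equation}
Provided the offsets stay at least $25$, we have a new state, whose value of $\Psi$ is at most $192K/T$ times the old one.

\subsection{Analysis}
From now on $u_{ij}$ denotes the original utilities. Give each agent weight $1$. Add an auxiliary agent $0$ with weight $\delta n/10$ and utilities $u_{0j}=\frac1{Kb}\sum_ka_{kj}$; her role is to make $\Psi$ sensitive to every element of significant size. Give all agents the offset $B=10^4L^2$. Start with capacities $(1-\delta/10)b$ and a maximizer of $F$. Run $L$ stages with
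\[
T=\big\lceil C_2K(K/\delta)^{2/L}\big\rceil,
\]
where $C_2$ is a large constant.

By~\eqref{eq:update}, all offsets stay in $[B/2,2B]$. If the constant $C$ in Theorem~\ref{thm:few} is large enough compared to $C_2$, then $\delta b\ge40$ and $L\sqrt{2T\ln8K}\le\delta b/20$. So the final state, with point $x$ and capacities $y$, has
\begin{equation}\label{eq:cap}
(1-3\delta/20)\,b\le y\le(1-\delta/20)\,b .
\end{equation}

\paragraph{Bounding the Weights.}
The weights grow, and we must show that the offsets pay for this. For a state with point $x$, let $\Gamma=\sum_iw_iB_i/s_i(x)$. Then
\begin{equation}\label{eq:money}
\nabla F(x)\cdot x=\sum_iw_i-\Gamma,\qquad\qquad \Psi(x)\le\sum_i\frac{w_i}{s_i(x)}\le\frac{2\Gamma}B .
\end{equation}
Consider one stage. Let $\widehat\Gamma=\sum_iw_iB_i/s_i(x')$ be the value after the walk, and let $\Gamma'$ be the value after the parameters change.

For $r\ge1$ we have $\phi(r)\ge\int_1^r(1-1/t)t^{-2}\,dt=\frac12(1-1/r)^2$. Hence $1-1/r\le\theta+\phi(r)/(2\theta)$ for all $r,\theta>0$. Take $\theta=6/\sqrt B$. Using $B_i\le s_i(x)$ and $\mathcal D(x')\le32\Psi(x)\le64\Gamma/B$, we obtain
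\[
\widehat\Gamma\ge(1-\theta)\Gamma-\frac{\mathcal D(x')}{2\theta}\ge\Big(1-\frac{12}{\sqrt B}\Big)\Gamma .
\]
The change of parameters gives
\[
\Gamma'\ge\sum_i\frac{w_i(B_i-5)}{s_i(x')+5}\ge\Big(1-\frac{20}B\Big)\widehat\Gamma,\qquad\quad
\sum_i(w_i'-w_i)=\sum_i\frac{8w_i}{s_i(x')-4}\le\frac{20}B\,\widehat\Gamma .
\]
Since $L(12/\sqrt B+20/B)\le1/2$, the final value $\Gamma_L$ is at least half of the value $\widehat\Gamma$ of any stage. So the total weight grows by at most $40L\Gamma_L/B\le\Gamma_L$ over all stages. By~\eqref{eq:money}, the final state has $\nabla F(x)\cdot x\le(1+\delta/10)n$.

By~\eqref{eq:update}, the final state also has $\partial_jF(x)\ge\sum_{i\in N}u_{ij}/(u_i(x)+2B)$. For $h\in P(b)$, the point $(1-3\delta/20)h$ lies in $P(y)$ by~\eqref{eq:cap}. First order optimality now gives
\begin{equation}\label{eq:final}
\sum_{i\in N}\frac{u_i(h)}{u_i(x)+2B}\le\frac{1+\delta/10}{1-3\delta/20}\,n\le(1+\delta)n .
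\end{equation}

\paragraph{Approximate Core.}
Initially $\Psi\le2n/B$, so in the final state $\Psi\le\frac{2n}B(192/C_2)^L(\delta/K)^2$. There we have $s_0(x)\le2B+u_0(x)\le3B$. Keeping only the term of agent $0$ in $\Psi$ and using~\eqref{eq:update}, we get
\[
\sum_ju_{0j}x_j(1-x_j)\le\frac{90B^2}{\delta n}\Psi\le180B\Big(\frac{192}{C_2}\Big)^L\frac{\delta}{K^2}\le\frac{\delta}{160K^2}.
\]
The last step holds for all $L\ge1$ once $C_2$ is large enough.

The point $x$ maximized $G$ in the last stage, so it has at most $2K$ fractional coordinates. Round up those with $u_{0j}\le\delta/(80K^2)$. Their entries satisfy $a_{kj}\le Kb\,u_{0j}\le\delta b/(80K)$, so this adds at most $\delta b/40$ to each row. The other fractional coordinates satisfy $\sum_j\min(x_j,1-x_j)\le2\sum_jx_j(1-x_j)\le1$. Round them to the nearest integer. This adds at most $1\le\delta b/40$ to each row, and costs each agent at most $1$.

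The result is feasible by~\eqref{eq:cap}. By~\eqref{eq:final}, it satisfies~\eqref{eq:cert} with $\beta=2B+1=O(L^2)$. This completes the proof of Theorem~\ref{thm:few}.

\section{Conclusion}
For a constant multiplicative loss, the optimal additive error decays with the capacity at exactly the Poisson rate $I(\delta)$. For a small multiplicative loss, it has a second transition near $\delta b=\sqrt K$, the scale of Spencer's discrepancy bound.

Our bounds do not match inside the window of this second transition. We do not know whether $\delta b\ge C\sqrt K$ already gives bounded error, or whether the term $\sqrt{r\ln(2/\delta)}$ in Theorem~\ref{thm:small} can be removed. We have not optimized the absolute constants. Finally, our proof of Theorem~\ref{thm:few} uses global maximizers of a nonconcave function, and we claim only existence there.

\appendix
\section{Running Time in Theorem~\ref{thm:fixed}}\label{app:time}
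We count arithmetic operations, evaluations of $\exp$ and $\ln$, and calls to linear programming and eigenvector routines. The only nonconstructive step in Section~\ref{sec:fixed} is the use of Lemma~\ref{lem:sparse} with a constant $\gamma>0$. We show that for any constant $\nu>0$, both bounds of that lemma can be attained up to a factor $1+3\nu$ in polynomial time. This suffices: we take $\nu$ small enough that $\zeta$ stays positive, and increase $\beta_0$ and $C$ accordingly.

Let $H$ be as in the proof of the lemma, and put $\widetilde H(x)=H(x)+\frac\nu m\|x\|_2^2$. We start at $x=0$ and never decrease $\widetilde H$. We have $\widetilde H(0)\ge-\gamma n$ and $G\le n\ln(25+m)$. So the total possible gain, and the value of $\sum_k\Phi_k$ at every iterate, are polynomially bounded. Within $\ell_\infty$-distance $1/m$ of an iterate, each $\Phi_k$ changes by at most a constant factor. Hence the first three derivatives of $\widetilde H$ are polynomially bounded on that part of the cube. Repeat the following steps while one of them applies.
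\begin{enumerate}
\item If a linear program finds $h\in P(b)$ with $\nabla\widetilde H(x)\cdot(h-x)>\nu$, move towards $h$ by a suitable inverse polynomial step. By Taylor's theorem, the gain is at least inverse polynomial.
\item If there are more than twice as many fractional coordinates as tight rows, Lemma~\ref{lem:trace} gives a unit direction $d$ within the minimal face containing $x$ with $d^\top\nabla^2\widetilde H(x)d\ge2\nu/m$. Find one by an eigenvector computation, and choose its sign so that $\nabla\widetilde H(x)\cdot d\ge0$. The second derivative along $d$ stays at least $\nu/m$ for an inverse polynomial distance. Move that far, or until the boundary of the face is reached. A full step has at least inverse polynomial gain. A shortened step loses nothing and lowers the dimension of the face.
\end{enumerate}
At most $m$ shortened steps occur consecutively, so the procedure stops after polynomially many steps. At the end there are at most twice as many fractional coordinates as tight rows, and $\nabla H(x)\cdot(h-x)\le3\nu$ for all $h\in P(b)$. Thus~\eqref{eq:foc} holds with $n+3\nu\le(1+3\nu)n$ in place of $n$, and the rest of the proof of Lemma~\ref{lem:sparse} gives the claim.

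\end{document}
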